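# Reaction–diffusion systems with porous medium diffusion: global existence for all exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that entropy-dissipating systems $\partial_tu_i-d_i\Delta u_i^{m_i}=f_i(u)$ have global renormalised solutions for all exponents $m_i>0$ and reactions of arbitrary polynomial order. For mass-action kinetics this closes the existence gap left open by Fellner, Fischer, Kniely and Tang, whose theorem requires $m_i<2$. For polynomially bounded reactions we also remove the restriction $m_i<2$ from the $L^1$ theorem of Laamri and Pierre. Following Lankeit and Winkler, we renormalise each component separately. A new multiscale cut-off replaces their growth condition on cross-absorption.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain and let $d_i,m_i>0$. We consider
$$\partial_tu_i-d_i\Delta u_i^{m_i}=f_i(u),\qquad \partial_\nu u_i^{m_i}=0\ \text{ on }\partial\Omega,\qquad u(0)=u_0\ge0,\tag{1}$$
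for $i=1,\dots,N$. Throughout, $f:[0,\infty)^N\to\mathbb R^N$ is locally Lipschitz and quasi-positive, meaning that $f_i(s)\ge0$ when $s_i=0$. We write $|s|=\sum|s_i|$ and $F_i=d_i\nabla u_i^{m_i}$.

The entropy condition requires, for some $\mu_i\in\mathbb R$ and $C_0\ge0$,
$$\sum_if_i(s)(\log s_i+\mu_i)\le C_0(1+H(s))\quad\text{on }(0,\infty)^N,\tag{E}$$
where $H(s)=\sum_i\big(s_i(\log s_i+\mu_i-1)+e^{-\mu_i}\big)\ge0$. Every complex balanced mass-action network satisfies (E) with $C_0=0$. This includes the general reversible reaction $\sum\alpha_iA_i\rightleftharpoons\sum\beta_iA_i$.

### Previous results

* Fischer [F] constructed global renormalised solutions under (E) for linear diffusion.
* Fellner, Fischer, Kniely and Tang [FFKT] extended this to $0<m_i<2$. For reactions of polynomial order $p$ they also obtained weak solutions when all $m_i\ge\max\{p-1,1\}$. For mass-action systems with $2\le m_i<p-1$, they state that "the global existence of any kind of solution remains open" (see their Table 1). They ask whether the restriction $m_i<2$ is "purely technical or due to a deeper reason".
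* Pierre [P] obtained weak solutions for linear diffusion from mass control and an $L^1$ bound on the reactions. Laamri and Pierre [LP] extended this to nonlinear diffusion, again under the restriction $m_i<2$.
* The results for larger exponents in [LP, LPe, FLT] limit the growth of $f$ in terms of the $m_i$. Lankeit and Winkler [LW] obtained generalised solutions while restricting only cross-absorption: $f_i\ge-\phi_i(s_i)(1+\sum_{j\ne i}s_j^{\beta_j})$ with $\beta_j<m_j+1$.

I know of no later improvement of these ranges. See [HT] for a recent overview of renormalised solutions.

### Notation and solution concept

Fix $T>0$ and put $Q=(0,T)\times\Omega$. Norms $\|\cdot\|_p$ are over $Q$ unless indicated otherwise. Let
$$X=L^\infty(Q)\cap L^2(0,T;H^1(\Omega)),\qquad \mathcal T=\{\psi\in X:\ \partial_t\psi\in L^1(Q),\ \psi=0\text{ near }t=T\}.$$
We say that $\partial_tz=\operatorname{div}\Phi+g$, $z(0)=z_0$ *holds with defect $\eta$* if
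$$\Big|\int_Q(z\,\partial_t\psi-\Phi\cdot\nabla\psi+g\psi)+\int_\Omega z_0\psi(0)\Big|\le\eta\|\psi\|_\infty\qquad\text{for all }\psi\in\mathcal T.$$
It *holds* if $\eta=0$. This formulation includes the no-flux condition.

A smooth function $\xi$ on $[0,\infty)^N$ is *admissible* if $D\xi$ has compact support and each $\partial_j\xi$ vanishes near $\{s_j=0\}$.

**Definition.** A function $u\ge0$ is a *renormalised solution* of (1) on $Q$ if $u\in L^\infty(0,T;L^1)$, $u_i^{m_i/2}\in L^2(0,T;H^1)$, and the following two conditions hold.

**(R1)** For every admissible $\xi$, with initial value $\xi(u_0)$,
$$\partial_t\xi(u)=\operatorname{div}\sum_i\partial_i\xi(u)F_i-\sum_iF_i\cdot\nabla[\partial_i\xi(u)]+\sum_i\partial_i\xi(u)f_i(u).$$

**(R2)** $f_i(u)=0$ a.e. on $\{u_i=0\}$, for each $i$.

The solution is *global* if this holds for every $T$.

The definition in [FFKT] requires (R1) for all $\xi$ with compactly supported $D\xi$. It cannot be used literally when some $m_j>2$, because $\nabla u_j$ is then uncontrolled near $u_j=0$. Section 2.3 shows that (R1) and (R2) imply the identity for all such $\xi$, with the quadratic term read as an improper integral at vacuum. When all $m_i\le2$, they imply it literally.

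### New results

Set
$$\varepsilon=\tfrac12\min\{1,m_1,\dots,m_N\},\quad b_i=\frac{m_i-\varepsilon}2,\quad a=\min\Big\{1,\frac{1-\varepsilon}{\max_ib_i}\Big\},\quad\delta=\frac a8\min_ib_i.$$
All these numbers are positive.

**Theorem 1.** *Let $m_1,\dots,m_N>0$ be arbitrary. Assume (E) and*
$$|f(s)|\le C\exp(|s|^\delta),\tag{G}$$
*which holds for every polynomially bounded $f$. If $H(u_0)\in L^1(\Omega)$, then (1) has a global renormalised solution. It conserves $\int_\Omega c\cdot u$ for every $c\in\mathbb R^N$ with $c\cdot f\equiv0$. If $C_0=0$, then for a.e. $t$,*
$$\int_\Omega H(u(t))+\sum_i\frac{4d_i}{m_i}\int_0^t\!\!\int_\Omega|\nabla u_i^{m_i/2}|^2\le\int_\Omega H(u_0).$$

Thus every complex balanced mass-action system is globally solvable, in every dimension, for all reaction orders and all diffusion exponents.

We use the approximations $u^k$ that solve (1) with reaction and data
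$$f^k=\frac f{1+|f|/k},\qquad u_{0i}^k=c_{ik}\min\{u_{0i},k\}.\tag{2}$$
Here $c_{ik}\to1$ is chosen so that $\int u_{0i}^k=\int u_{0i}$.

**Theorem 2.** *Let $m_i>(n-2)_+/n$ and $u_0\in L^1(\Omega)^N$. Impose either no-flux or homogeneous Dirichlet conditions on all components. Assume that, for some $\omega_i>0$ and every $R$,*
$$\sum_i\omega_if_i(s)\le C(1+|s|),\qquad f_i(s)\ge-C_R\exp(|s|^\delta)\ \text{ whenever }s_i\le R.\tag{3}$$
*If $f^k(u^k)$ is bounded in $L^1(Q)$ for every $T$, then a subsequence of $u^k$ converges in each $L^1(Q)$ to a global weak solution.*

*The $L^1$ bound holds whenever $Bf(s)\le C(1+|s|)$ componentwise for some invertible matrix $B$ with nonnegative entries.*

Here a weak solution satisfies $u,f(u)\in L^1(Q)$, $u_i^{m_i}\in L^1(0,T;W^{1,1})$ and
$$\Lambda_i(\psi):=\int_Q\big(u_i\partial_t\psi-F_i\cdot\nabla\psi+f_i(u)\psi\big)+\int_\Omega u_{0i}\psi(0)=0$$
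for all Lipschitz $\psi\in\mathcal T$. In the Dirichlet case, $u_i^{m_i}$ and $\psi$ have zero trace.

For $m_i<2$, the results of [FFKT] and [LP] need no growth assumption. I do not treat growth faster than that allowed above, nor uniqueness.

### Method

Joint renormalisation produces cross terms $\nabla u_i\cdot\nabla u_j^{m_j}$ with $u_i$ bounded and $u_j$ large. These cause the restriction $m_j<2$. Separate renormalisation, the key idea of [LW], produces no cross terms. However, it leaves a reaction term $\rho'(u_i)f_i(u)$ that is uncontrolled where another component is large.

We multiply the separately renormalised equations by a cut-off $\chi$, close to $1$, such that $\exp(2|u|^\delta)$ is integrable on $\{\chi>0\}$. The construction of $\chi$ in Section 3 is the main new step. Theorem 1 is then completed by Fischer's method of applying a chain rule after passing to the limit [F]. Theorem 2 is completed by combining supersolutions with mass control, as in [P, LW].

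## 2. Preliminaries

Fix a smooth nonincreasing function $\tau$ with $\tau=1$ on $[0,1]$ and $\tau=0$ on $[2,\infty)$. Scalar functions act on vectors componentwise.

For $R>1$, choose a smooth $\rho_R$ with
$$\rho_R(s)=s\text{ on }[1/R,R],\quad 0\le\rho_R'\le1,\quad\rho_R'\in C_c^\infty(0,\infty),\quad s|\rho_R''(s)|\le1/R.$$
It suffices to let $\rho_R'$ vary slowly as a function of $\log s$. Note that $\rho_R(s)\ge\min\{s,R\}$.

If $\xi$ is admissible and $R$ is large, then $\partial_j\xi=0$ for $s_j\notin(1/R,R)$. Hence
$$\xi(\rho_R(s))=\xi(s),\qquad(\partial_i\xi)(\rho_R(s))=\partial_i\xi(s),\qquad\rho_R'(s_i)=1\text{ near }\operatorname{supp}\partial_i\xi.\tag{4}$$

### 2.1. A chain rule

The following is a version of [F, Lemma 4].

**Lemma 3.** *Let $0\le z\in X^N$, $0\le z_0\in L^\infty(\Omega)^N$, $\Phi_i\in L^2$ and $g_i\in L^1$. Suppose that $\partial_tz_i=\operatorname{div}\Phi_i+g_i$, $z_i(0)=z_{0i}$ holds with defect $\eta$ for each $i$. Then, for admissible $\xi$,*
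$$\partial_t\xi(z)=\operatorname{div}\sum_i\partial_i\xi(z)\Phi_i-\sum_i\Phi_i\cdot\nabla[\partial_i\xi(z)]+\sum_i\partial_i\xi(z)g_i$$
*holds with initial value $\xi(z_0)$ and defect $N\eta\|D\xi\|_\infty$.*

*Proof.* Choose a smooth bounded $\tilde z\ge0$ in $H^1(\Omega)^N$ with $\|\tilde z-z_0\|_{L^1(\Omega)}\le\eta'$. For $t<0$ set $z=\tilde z$, $\Phi_i=0$ and $g_i=0$. Then
$$\Big|\int_{-\infty}^T\!\int_\Omega(z_i\partial_t\psi-\Phi_i\cdot\nabla\psi+g_i\psi)\Big|\le(\eta+\eta')\|\psi\|_\infty$$
for test functions with the regularity of $\mathcal T$ and compact time support in $(-\infty,T)$.

The time mollifications $z^h,\Phi_i^h,g_i^h$ satisfy the same inequality for small $h$. Extend $\psi\in\mathcal T$ evenly in time, insert $\psi\,\partial_i\xi(z^h)$, and sum over $i$. The time-derivative terms add up to $\iint\xi(z^h)\partial_t\psi$.

As $h\to0$, locally in time, $z^h\to z$ boundedly and in $L^2H^1$, $\Phi_i^h\to\Phi_i$ in $L^2$, and $g_i^h\to g_i$ in $L^1$. We can therefore pass to the limit. Negative times contribute $\int_\Omega\xi(\tilde z)\psi(0)$. Finally let $\eta'\to0$. ∎

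### 2.2. Bounded solutions

Let $V=H^1(\Omega)$ in the no-flux case and $V=H_0^1(\Omega)$ in the Dirichlet case. A *bounded solution* is a nonnegative $u\in L^\infty(Q)^N$ with $u_i^{m_i}\in L^2(0,T;V)$ that attains its bounded initial data and satisfies the equations in $L^2(0,T;V^*)$. Global bounded solutions of the truncated problems (2) exist by standard theory; see [FFKT, Lemma 2.1 and Appendix] and [LP].

We use the standard scalar chain rule [AL], [C, Lemma 4]. If $\rho'(s)=S(s^{m_i})$ with $S$ Lipschitz, then every bounded solution satisfies
$$\int_Q\Big(\rho(u_i)\partial_t\psi-F_i\cdot\nabla[\rho'(u_i)\psi]+\rho'(u_i)f_i(u)\psi\Big)+\int_\Omega\rho(u_{0i})\psi(0)=0\tag{5}$$
for $\psi\in\mathcal T$. In the Dirichlet case we require $S(0)=0$ or $\psi\in L^2(0,T;V)$. The usual statement, for monotone $S$ and smooth $\psi$, gives this one by linearity and approximation.

Apply (5) with $\rho=\rho_R$, then use Lemma 3 and (4). It follows that **bounded solutions satisfy (R1) for all $\psi\in\mathcal T$, under either boundary condition.**

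### 2.3. Comparison with the definition in [FFKT]

Let $u$ be a renormalised solution and let $\xi$ be any smooth function with compactly supported $D\xi$. Put $\pi_h(s)=\int_0^s(1-\tau(\sigma/h))\,d\sigma$. Then $\xi\circ\pi_h$ is admissible.

In (R1) for $\xi\circ\pi_h$, the terms containing $\pi_h''$ are bounded by
$$C\sum_i\int_{\{h\le u_i\le2h\}}|\nabla u_i^{m_i/2}|^2\longrightarrow0\qquad(h\to0).$$
The flux and reaction terms converge to those for $\xi$, because $F_i$ and $f_i(u)$ vanish a.e. on $\{u_i=0\}$. So (R1) holds for $\xi$, with its quadratic term given by
$$\lim_{h\to0}\sum_{i,j}\int_Q\psi\,\pi_h'(u_i)\pi_h'(u_j)\,\partial_{ij}\xi(\pi_h(u))\,F_i\cdot\nabla u_j.$$

If all $m_j\le2$, then $\nabla u_j$ is square integrable where $u$ is bounded. The limit is then the ordinary integral used in [FFKT]. For any exponents, a renormalised solution that is bounded is a weak solution: take $\xi(s)=s_i$ on a large cube.

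## 3. The cut-off

For a bounded solution $u$, define
$$G=\sum_i(1+u_i)^{-(m_i+\varepsilon)/2}|F_i|,\qquad w_i=\max\{u_i,1\}^{b_i},\qquad W=\max_iw_i.$$

**Proposition 4.** *Let $u$ be a bounded solution, under either boundary condition, with*
$$\|u\|_{L^\infty(0,T;L^1)}+\|G\|_2\le M.\tag{6}$$
*Assume one of the following:*

**(A)** $|f(u)|\le M\exp(|u|^\delta)$;

**(B)** $\|f(u)\|_1\le M$.

*Then for each integer $L\ge9$ there is $\chi\in X$, with $0\le\chi\le1$ and $\partial_t\chi=\alpha+\beta$, such that*
$$\|1-\chi\|_1+\|1-\chi(0)\|_{L^1(\Omega)}+\|\nabla\chi\|_2+\|\alpha\|_1+\int_{\{W\le L\}}|\beta|\le\frac CL,\tag{7}$$
$$\|\beta\|_2+\int_{\{\chi>0\}}\exp(2|u|^\delta)\le C_L.\tag{8}$$
*In case (B) we may take $\beta=0$. The constants depend only on $M,T,\Omega,N,d_i,m_i$, and on $L$ where indicated.*

*Proof.* By the definition of $b_i$,
$$|\nabla w_i|\le CG,\qquad|F_i|\le(1+u_i)^{b_i+\varepsilon}G.$$
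The mass bound gives $w_i(t)\le C$ on half of $\Omega$, so $\|W\|_2\le C$ by Poincaré's inequality. For $K>1$, Chebyshev's inequality gives
$$|\{W>K\}|\le CK^{-2},\qquad|\{x:W(t,x)>K\}|\le CK^{-a}\quad\text{for a.e. }t.\tag{9}$$
The second estimate uses the mass bound and $a\le1/b_i$.

**Step 1. Smoothed level sets.** For $K>1$ put
$$z=\zeta_K(u),\qquad\zeta_K(s)=1-\prod_j\tau(s_j^{b_j}/K).$$
The function $\zeta_K$ is admissible and nonincreasing in $K$. We have $0\le z\le1$, with $z=0$ on $\{W\le K\}$ and $z=1$ on $\{W\ge2K\}$. Moreover,
$$\partial_i\zeta_K(u)=K^{-1/b_i}\sigma_i(w/K),\qquad\sigma_i(s)=-b_is_i^{1-1/b_i}\tau'(s_i)\prod_{j\ne i}\tau(s_j).$$
The smooth function $\sigma_i$ is supported in $\{1\le s_i\le2\}$. Where $K\le w_i\le2K$,
$$K^{-1/b_i}|F_i|\le CK^{1-(1-\varepsilon)/b_i}G\le CK^{1-a}G.$$
Hence (R1) gives $\partial_tz=\operatorname{div}\Phi+q+g$, where
$$|\nabla z|\le\frac{CG}K,\quad|\Phi|\le CK^{1-a}G,\quad|q|\le CK^{-a}G^2,\quad|g|\le CK^{-a}|f(u)|\mathbf 1_{\{W\le2K\}}.\tag{10}$$
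The flux $\Phi$ need not be small. The construction uses instead that the product $\|\Phi\|_2\|\nabla z\|_2$ is small.

**Step 2. Coupling levels to length scales.** For $l\ge L$ set
$$K_l=l^{4/a},\qquad z_l=\zeta_{K_l}(u),\qquad r_l=\begin{cases}2^{-l}&\text{in case (A)},\\2^{L-l}&\text{in case (B)}.\end{cases}$$
On $\{W\le2K_{l+1}\}$ the choice of $\delta$ gives $|u|^\delta\le C\sqrt l$. Thus
$$\exp(2|u|^\delta)\le C2^l\quad\text{on }\{W\le2K_{l+1}\}.\tag{11}$$

Let $J_r=(I-r^2\Delta_{\rm Neu})^{-1}$ be the resolvent of the Neumann Laplacian, acting in $x$. It is self-adjoint and order preserving, and $J_r1=1$. In particular it contracts every $L^p(\Omega)$. The spectral theorem gives
$$\|v-J_rv\|_2\le r\|\nabla v\|_2,\qquad\|\nabla J_rv\|_2\le\|\nabla v\|_2,\qquad\|\nabla J_rv\|_2\le r^{-1}\|v\|_2.\tag{12}$$

Test the equation for $z_l$ with $J_r\varphi$, where $\varphi\in C_c^\infty(Q)$. For $r\in\{r_l,r_{l+1}\}$ we obtain
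$$\partial_tJ_rz_l=\alpha_{l,r}+\beta_{l,r},\qquad\|\alpha_{l,r}\|_1\le CK_l^{-a},\qquad\|\beta_{l,r}\|_2\le\frac{CK_l^{1-a}}{r_l}.\tag{13}$$
Indeed, the flux contributes to $\beta_{l,r}$ by (12), and $J_rq$ contributes to $\alpha_{l,r}$. In case (A), (11) gives $\|g\|_2\le CK_l^{-a}/r_l$, and we put $J_rg$ into $\beta_{l,r}$. In case (B) we put it into $\alpha_{l,r}$.

**Step 3. A square function.** Put $y_l=(J_{r_{l+1}}-J_{r_l})z_l$. By (10) and (12),
$$|y_l|\le1,\qquad\|y_l\|_2\le Cr_l/K_l,\qquad\|\nabla y_l\|_2\le C/K_l.$$
Since $\partial_t(y_l^2)=2y_l\partial_ty_l$, (13) yields
$$\|\partial_t(y_l^2)\|_1\le CK_l^{-a}+C\,\frac{r_l}{K_l}\cdot\frac{K_l^{1-a}}{r_l}\le Cl^{-4}.$$
Define
$$Y=\sum_{l\ge L}l^2y_l^2,\qquad Z=J_{r_L}z_L.$$
The sum is finite because $u$ is bounded. Using $K_l\ge l^4$, we get
$$\|Y\|_1+\|\partial_tY\|_1+\|\nabla Y\|_2\le C\sum_{l\ge L}l^{-2}\le C/L.\tag{14}$$
Both $Y$ and $Z$ are continuous in time with values in $L^1(\Omega)$. From (14), (9), (10) and (12),
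$$\sup_{0\le t\le T}\|Y(t)+Z(t)\|_{L^1(\Omega)}+\|\nabla Z\|_2\le C/L.\tag{15}$$

**Step 4. Definition of $\chi$.** Set
$$\chi=\tau(4Y)\tau(4Z),\qquad\beta=4\tau(4Y)\tau'(4Z)\beta_{L,r_L},\qquad\alpha=\partial_t\chi-\beta.$$
Since $1-\chi\le4(Y+Z)$, estimates (13)–(15) bound the first four terms in (7). They also give $\|\beta\|_2\le CK_L^{1-a}/r_L$.

The function $\beta$ vanishes outside $\{Z\ge1/4\}$. On $\{W\le K_L\}$ we have $z_L=0$, so
$$|\{Z\ge\tfrac14,\ W\le K_L\}|\le16\|Z-z_L\|_2^2\le Cr_L^2K_L^{-2}.$$
Cauchy–Schwarz gives $\int_{\{W\le K_L\}}|\beta|\le CK_L^{-a}=CL^{-4}$. As $K_L\ge L$, this proves (7).

In case (B), $r_L=1$, so (9) also gives $\int_{\{W>K_L\}}|\beta|\le CK_L^{-a}$. We may then absorb $\beta$ into $\alpha$.

**Step 5. Exponential integrability.** Since $z_{l+1}\le z_l$,
$$J_{r_{l+1}}z_{l+1}\le J_{r_{l+1}}z_l=J_{r_l}z_l+y_l.$$
Where $\chi>0$, both $Y$ and $Z$ are at most $1/2$. At such points, for every $l\ge L$,
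$$J_{r_l}z_l\le Z+\sum_{j\ge L}|y_j|\le\frac12+Y^{1/2}\Big(\sum_{j\ge9}j^{-2}\Big)^{1/2}\le\frac34.$$
But $z_l=1$ on $\{W\ge2K_l\}$. Hence
$$|\{\chi>0,\ W\ge2K_l\}|\le16\|z_l-J_{r_l}z_l\|_2^2\le Cr_l^2\le C_L4^{-l}.$$
Together with (11), this gives
$$\int_{\{\chi>0\}}\exp(2|u|^\delta)\le C2^L+C_L\sum_{l\ge L}2^l4^{-l}\le C_L.\qquad∎$$

We record two further tools.

**The localised equation.** Let $\rho$ be smooth, with $\rho'$ compactly supported in $[0,\infty)$ and constant near $0$. Let $\psi\in\mathcal T$, with zero trace in the Dirichlet case. Inserting $\chi\psi$ into (5) gives
$$\begin{aligned}&\int_Q\chi\big[\rho(u_i)\partial_t\psi-\rho'(u_i)F_i\cdot\nabla\psi+\rho'(u_i)f_i(u)\psi\big]+\int_Q\rho(u_i)\beta\psi+\int_\Omega\rho(u_{0i})\psi(0)\\&\qquad=\int_Q\chi\psi\,\rho''(u_i)F_i\cdot\nabla u_i+\mathcal E,\end{aligned}\tag{16}$$
where
$$\mathcal E=\int_Q\psi\big[\rho'(u_i)F_i\cdot\nabla\chi-\rho(u_i)\alpha\big]+\int_\Omega\rho(u_{0i})(1-\chi(0))\psi(0).$$
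By (7),
$$|\mathcal E|\le\frac CL\big(\|\rho\|_\infty+\|\rho'(u_i)F_i\|_2\big)\|\psi\|_\infty.\tag{17}$$
By (6), the bracket is bounded in terms of $\rho$ and $M$.

**Lemma 5.** *Let $u^k$ be bounded solutions satisfying (6) uniformly, with reactions $f^k$ uniformly bounded on compact sets. Then a subsequence converges a.e. in $Q$.*

*Proof.* For admissible $\xi$, the sequence $\xi(u^k)$ is bounded in $X$. By (R1) and (6), its time derivative is bounded in $L^1(Q)+L^2(0,T;(H^1)^*)$. It is therefore precompact in $L^2(Q)$ [S, Corollary 4].

Take $\xi(s)=\rho_R(s_i)\prod_j\tau(s_j/R)$ for integers $R\ge2$. Then $|\xi(u^k)-u_i^k|\le1/R$ outside a set of measure at most $C/R$. A diagonal subsequence is thus Cauchy in measure. ∎

## 4. Proof of Theorem 1

We first prove a stability result.

**Proposition 6.** *Let $u^k$ be bounded no-flux solutions with reactions $f^k$ and data $u_0^k$. Suppose that $f^k\to f$ locally uniformly, that (G) holds uniformly in $k$, that $u_0^k\to u_0$ in $L^1$, and that*
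$$\sup_k\Big(\|u^k\|_{L^\infty(0,T;L^1)}+\sum_i\|\nabla(u_i^k)^{m_i/2}\|_2\Big)<\infty.\tag{18}$$
*Then a subsequence converges a.e. to a renormalised solution on $Q$.*

*Proof.* **Limits.** We have $F_i^k=2d_i(u_i^k)^{m_i/2}\nabla(u_i^k)^{m_i/2}$, so (18) implies (6). By Lemma 5 we may assume $u^k\to u$ a.e. Fatou's lemma gives $u\in L^\infty(0,T;L^1)$.

By (18) and Poincaré's inequality, $(u_i^k)^{m_i/2}\rightharpoonup u_i^{m_i/2}$ in $L^2(0,T;H^1)$. Consequently $\rho'(u_i^k)F_i^k\rightharpoonup\rho'(u_i)F_i$ in $L^2$ for every $\rho$ allowed in (16). Also,
$$\int_Q|\rho''(u_i^k)F_i^k\cdot\nabla u_i^k|=\frac{4d_i}{m_i}\int_Qu_i^k|\rho''(u_i^k)|\,|\nabla(u_i^k)^{m_i/2}|^2\le C\sup_ss|\rho''(s)|.\tag{19}$$

Let $\chi_L^k,\beta_L^k$ be given by case (A) of Proposition 4. For fixed $L$, the $\chi_L^k$ are bounded in $W^{1,1}(Q)$. After a diagonal extraction, for every $L$,
$$\chi_L^k\to\chi_L\text{ a.e. and weakly in }L^2(0,T;H^1),\qquad\beta_L^k\rightharpoonup\beta_L\text{ in }L^2.$$
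With $W$ now formed from the limit $u$,
$$\|1-\chi_L\|_1+\|\nabla\chi_L\|_2+\int_{\{W<L\}}|\beta_L|\le C/L.\tag{20}$$
For the last term, pair $\beta_L^k$ with $\operatorname{sign}(\beta_L)\mathbf 1_{\{W<L\}}\mathbf 1_{\{W^k\le L\}}$, which converges strongly in $L^2$.

By (G) and (8), the sequence $\chi_L^kf^k(u^k)$ is bounded in $L^2$. It converges a.e., so
$$\chi_L^kf^k(u^k)\to\chi_Lf(u)\quad\text{in }L^1(Q).$$
Thus every term on the left of (16) passes to the limit $k\to\infty$.

**Proof of (R1).** Put $c_R=\sup\rho_R$ and
$$v_i=\chi_L\rho_R(u_i)+(1-\chi_L)c_R\in X.$$
Use (16) with $\rho=\rho_R-c_R$, together with (17) and (19). In the limit,
$$\partial_tv_i=\operatorname{div}\big(\chi_L\rho_R'(u_i)F_i\big)+\chi_L\rho_R'(u_i)f_i(u)+(\rho_R(u_i)-c_R)\beta_L\tag{21}$$
holds with initial value $\rho_R(u_{0i})$ and defect $C/R+C_R/L$.

Fix an admissible $\xi$ with $\operatorname{supp}D\xi\subset[0,R_0]^N$. Take $R>R_0$ so large that (4) holds, and apply Lemma 3 to (21). Because
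$$v_j\ge\rho_R(u_j)\ge\min\{u_j,R\},$$
the function $D\xi(v)$ vanishes outside $E=\{\max_ju_j\le R_0\}$.

Now let $L\to\infty$ with $R$ fixed.

* For large $L$ we have $E\subset\{W<L\}$. The terms containing $\beta_L$ therefore tend to zero by (20).
* On $E$ the function $f(u)$ is bounded, so the reaction terms converge.
* By (20), $v\to\rho_R(u)$ boundedly and strongly in $L^2(0,T;H^1)$. Likewise $\chi_L\rho_R'(u_i)F_i\to\rho_R'(u_i)F_i$ strongly in $L^2$. So the time-derivative, flux and quadratic terms converge.

Using (4), we obtain (R1) with defect $C\|D\xi\|_\infty/R$. Letting $R\to\infty$ proves (R1).

**Proof of (R2).** In (16), take $\rho(0)=0$ and $\rho'=(1-\rho_R')\mathbf 1_{[0,1]}$. Then $\rho'(0)=1$ and $\rho'$ is supported in $[0,1/R]$. Moreover,
$$\|\rho\|_\infty\le1/R,\qquad s|\rho''(s)|\le1/R,\qquad\|\rho'(u_i^k)F_i^k\|_2\le CR^{-m_i/2}.$$
Keep $L$ fixed, let $k\to\infty$, and then let $R\to\infty$. Only the reaction term survives, giving
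$$\int_Q\chi_L\mathbf 1_{\{u_i=0\}}f_i(u)\psi=0\qquad\text{for all }\psi\in\mathcal T.$$
Since $|\{\chi_L=0\}|\le C/L$, (R2) follows. ∎

**Completion of the proof of Theorem 1.** Let $u^k$ be the approximations (2). The $f^k$ satisfy (E) and (G) with the same constants as $f$. By dominated convergence, $u_0^k\to u_0$ in $L^1$ and $\int H(u_0^k)\to\int H(u_0)$.

For $h>0$ write $\hat s_i=(s_i^{m_i}+h^{m_i})^{1/m_i}$. Apply (5) with $\rho'(s_i)=\log\hat s_i+\mu_i$ and a test function depending only on time, and sum over $i$. On bounded sets, $|\hat s_i-s_i|=O(h^{\min\{1,m_i\}})$. Local Lipschitz continuity and (E) therefore give
$$\sum_if_i^k(s)(\log\hat s_i+\mu_i)\le C_0(1+H(s))+o(1)\qquad(h\to0),$$
uniformly on bounded sets. Monotone convergence in the gradient terms yields, for a.e. $t$,
$$\int_\Omega H(u^k(t))+\sum_i\frac{4d_i}{m_i}\int_0^t\!\!\int_\Omega|\nabla(u_i^k)^{m_i/2}|^2\le\int_\Omega H(u_0^k)+C_0\int_0^t\!\!\int_\Omega(1+H(u^k)).$$

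Gronwall's lemma gives (18) and a uniform bound on $\int H(u^k(t))$. Proposition 6 and a diagonal argument in $T$ give a global renormalised solution. The entropy bound implies $u^k\to u$ in $L^1(Q)$, so the conservation laws pass to the limit. The entropy inequality follows by lower semicontinuity. ∎

**Remark (large-time behaviour).** Consider a complex balanced network without boundary equilibria, with $m_i>(n-2)_+/n$. By [FFKT, Theorem 1.6], the approximations (2) converge exponentially in $L^1$ to the positive equilibrium of their compatibility class, uniformly in $k$. The solutions of Theorem 1 inherit this convergence.

## 5. Proof of Theorem 2

**Step 1. Estimates.** For small $\eta>0$, apply (5) with $S(v)=1-(1+v)^{-\eta/m_i}$, $\rho(0)=0$, and a test function depending only on time. This is allowed under either boundary condition. Since $0\le S\le1$ and $s/2-C_\eta\le\rho(s)\le s$, the $L^1$ bound on the reactions gives
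$$\|u_i^k\|_{L^\infty(0,T;L^1)}+\int_Q(1+u_i^k)^{-m_i-\eta}|F_i^k|^2\le C_\eta.\tag{22}$$
In particular, (6) holds. By Lemma 5 we may assume $u^k\to u$ a.e. Fatou's lemma gives $f(u)\in L^1(Q)$.

Because $m_i>(n-2)_+/n$, there is $p>2$ with $H^1(\Omega)\subset L^p(\Omega)$ and $m_i>2/p$. Put $\kappa=1-2/p$. By (22), the function $w=\max\{u_i^k,1\}^{(m_i-\eta)/2}$ is bounded in $L^2(0,T;L^p)$. Hölder's inequality gives
$$\int_\Omega(u_i^k)^\kappa w^2\le\Big(\int_\Omega u_i^k\Big)^\kappa\|w\|_{L^p(\Omega)}^2.$$
Hence $u_i^k$ is bounded in $L^{m_i+\kappa-\eta}(Q)$. For small $\eta$, this exponent exceeds both $1$ and $m_i+\eta$.

It follows that $u_i^k\to u_i$ and $(u_i^k)^{m_i}\to u_i^{m_i}$ in $L^1(Q)$. By (22) and Hölder's inequality, the latter convergence also holds weakly in $L^\gamma(0,T;W^{1,\gamma})$ for some $\gamma>1$. This preserves the zero trace in the Dirichlet case.

**Step 2. Each component is a supersolution.** Let $\psi\ge0$ be a Lipschitz test function. Use case (B) of Proposition 4, so that $\beta=0$. As before, we may assume $\chi_L^k\to\chi_L$ a.e., with $\|1-\chi_L\|_1\le C/L$.

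In (16) choose the concave function $\rho(s)=\int_0^s\tau(\sigma/R)\,d\sigma$. The term containing $\rho''$ is then nonpositive. By (3) and (8), the negative part of $\chi_L^k\rho'(u_i^k)f_i^k(u^k)$ is bounded in $L^2$, so it converges in $L^1$. Applying Fatou's lemma to the positive part gives
$$\int_Q\chi_L\big[\rho(u_i)\partial_t\psi-\rho'(u_i)F_i\cdot\nabla\psi+\rho'(u_i)f_i(u)\psi\big]+\int_\Omega\rho(u_{0i})\psi(0)\le\frac{C_R}L\|\psi\|_\infty.$$
Let $L\to\infty$ and then $R\to\infty$. Since $u_i$, $F_i$ and $f_i(u)$ are integrable, we obtain $\Lambda_i(\psi)\le0$.

**Step 3. Mass control gives equality.** By (3),
$$\sum_i\omega_if_i^k(u^k)\le C(1+|u^k|),$$
and the right-hand side converges in $L^1$. Fatou's lemma gives
$$\limsup_k\int_Q\psi\sum_i\omega_if_i^k(u^k)\le\int_Q\psi\sum_i\omega_if_i(u).$$
Passing to the limit in the weighted sum of the approximate equations yields $\sum_i\omega_i\Lambda_i(\psi)\ge0$. Together with Step 2, this shows $\Lambda_i(\psi)=0$ for every $i$.

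A general Lipschitz test function is the difference of its positive and negative parts. A diagonal argument in $T$ gives a global weak solution.

**Step 4. The matrix condition.** The approximations satisfy
$$0\le\int_\Omega u_i^k(t)\le\int_\Omega u_{0i}^k+\int_0^t\!\!\int_\Omega f_i^k(u^k).\tag{23}$$
In the no-flux case the second relation is an equality. In the Dirichlet case, use (5) with $S(v)=\min\{v/h,1\}$, let $h\to0$, and use quasi-positivity on $\{u_i^k=0\}$.

By (3) and Gronwall's lemma, $u^k$ is bounded in $L^\infty(0,T;L^1)$. If $Bf\le C(1+|s|)$, the positive part of each component of $Bf^k(u^k)$ is therefore bounded in $L^1(Q)$. Since $B$ has nonnegative entries, (23) bounds the integral of each component from below. Thus $Bf^k(u^k)$ is bounded in $L^1(Q)$. As $B$ is invertible, so is $f^k(u^k)$. ∎
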